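\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title{Propagating Edge States without Band Estimates\\ or Mourre Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A charged particle is confined to a half plane by a hard wall and moves in a
constant magnetic field $B$ and a bounded impurity potential $W_B$. De Bi\`evre
and Pul\'e proved that if $\|W_B\|_\infty/B$ is small, then states with energy
between two Landau levels travel along the wall at a speed of order $\sqrt B$,
and the spectrum there is purely absolutely continuous. We give a short
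elementary proof of their theorem, with a lower bound on the speed at least as
good as theirs. Both conclusions are read off from one inequality for the free
Hamiltonian, which follows from the compactness of the harmonic oscillator
resolvent. Neither estimates on the band functions nor Mourre's theorem are
needed.
\end{abstract}

\section{Introduction}

A classical cyclotron orbit that meets a wall is reflected again and again, and
the particle skips along the wall in a direction fixed by the magnetic field.
The quantum counterparts of these orbits are the edge states of
\begin{equation}
H_{0,B}=\half p_x^2+\half(p_y-Bx)^2,\qquad x>0,\ y\in\RR,
\end{equation}
where $B>0$ and a Dirichlet condition is imposed at $x=0$. Their energies fill
the gaps between the Landau levels $(n+\frac12)B$. In his account of the quantum
Hall effect, Halperin \cite{h} argued that weak disorder cannot localize them.

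De Bi\`evre and Pul\'e \cite[Theorem 3.1]{dbp} proved this for
$H_B=H_{0,B}+W_B$, assuming only that $W_B$ is real and that $\|W_B\|_\infty/B$
is small. They showed that the commutator $i[Y,H_B]$, where $Y$ is multiplication
by $y$, is strictly positive on short spectral intervals between the Landau
levels, and that $H_B$ has no singular spectrum there. Our purpose is to give a
simpler proof of this result, which is contained in Theorem \ref{main} below.

The proof in \cite{dbp} has four stages. The band functions of $H_{0,B}$ are
shown to be monotone and to converge to the Landau levels. Distinct bands are
shown to stay apart, so that cross terms in the commutator vanish. The resulting
estimate is transferred from the spectral projections of $H_{0,B}$ to those of
$H_B$. Finally, Mourre's theorem \cite{m,abg} yields absolute continuity.

We replace the first three stages by a single observation. An approximate
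eigenfunction of the oscillator on a half line, with energy away from the Landau
levels, has to stay at a bounded distance from the wall. By compactness it is
then close to a true eigenfunction, and so has almost the same velocity. This
gives an inequality, Proposition \ref{vel}, that holds on the whole domain of the
free Hamiltonian and involves no spectral projection. Applied to a state $\psi$
with energy in a short interval, it is the positive commutator estimate. Applied
to $\psi/\cosh(\delta y)$, it gives absolute continuity directly, which disposes
of the fourth stage.

Let us place this among earlier work. Macris, Martin and Pul\'e \cite{mmp}
excluded eigenvalues for a soft wall, using the guiding centre as conjugate
operator. Fr\"ohlich, Graf and Walcher \cite{fgw} used the same operator to
obtain absolute continuity for soft and hard walls, with conditions on
derivatives of the potential. Hislop and Soccorsi \cite{hs} found explicit lower
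bounds on the edge current for several kinds of wall, through a detailed study of
the bands and their eigenfunctions. Both \cite{fgw} and \cite{hs} rely on Mourre
theory for the spectral type. Index methods \cite{bw,by} produce absolutely
continuous edge spectrum under much more general disorder, but they do not
exclude singular spectrum.

Several of our ingredients are borrowed. The choice of $Y$, and the remark that a
state with sharp energy for $H_B$ is an approximate eigenvector of $H_{0,B}$, are
from \cite{dbp}. So is the use of the classical boundary formula
(\ref{boundary}), for which see also \cite{dh}. Describing a Mourre constant by
approximate eigenvectors is familiar from the abstract theory
\cite[Section 7.2]{abg}. Deducing absolute continuity from a commutator with a
bounded operator goes back to Putnam \cite{p} and Kato \cite{k1}. Taking for that
operator a bounded function of the conjugate operator is the idea behind the
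approach to Mourre theory of Gol\'enia and Jecko \cite{gj1,gj2} and G\'erard
\cite{g}. What we add is Proposition \ref{vel}, whose form reduces this last step
to two applications of the Leibniz rule. No result of these papers is assumed.

The compactness argument has one cost: it shows that a threshold for
$\|W_B\|_\infty/B$ exists, but gives no formula for it. Existence is what Theorem
3.1 of \cite{dbp} asserts. We do not reprove the variant
\cite[Theorem 3.2]{dbp}, which expresses a threshold in terms of the slopes and
the separation of the bands.

\section{The free Hamiltonian: a velocity inequality}

If lengths are measured in units of $B^{-1/2}$, then $H_{0,B}$ becomes $BH_0$ and
$Bx-p_y$ becomes $\sqrt B\,V$, where
\[
H_0=\half p_x^2+\half V^2,\qquad V=x-p_y=x+i\partial_y .
\]
The form domain of $H_0$ is the closure of $C_0^\infty((0,\infty)\times\RR)$ for
the norm $\|\psi\|+\|\partial_x\psi\|+\|V\psi\|$. The domain $D(H_0)$ consists of
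those $\psi$ in the form domain for which the distribution $H_0\psi$ is in $L^2$.
For any smooth function $f(y)$, the Leibniz rule gives, in the sense of
distributions,
\begin{equation}\label{leibniz}
V(f\psi)=fV\psi+if'\psi,\qquad
H_0(f\psi)=fH_0\psi+if'V\psi-\half f''\psi .
\end{equation}
Hence multiplication by $f$ preserves $D(H_0)$ if $f$, $f'$ and $f''$ are
bounded. The choice $f=y$ gives $i[Y,H_0]=V$, so $V$ is the velocity in the
direction of decreasing $y$.

Take the Fourier transform in $y$, with dual variable $\kappa$, and put
$t=x-\kappa$. Then $V$ becomes multiplication by $t$, and $H_0$ becomes the
direct integral over $\kappa\in\RR$ of the Dirichlet operators
\[
h(\kappa)=-\frac12\frac{d^2}{dt^2}+\frac{t^2}2
\quad\hbox{on } L^2(-\kappa,\infty).
\]
In this picture the oscillator is fixed and only the wall moves. We extend
functions by zero to all of $\RR$. The form domain of $h(\kappa)$ then consists
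of the elements of
\[
\Sigma=\{u\in H^1(\RR)\ |\ tu\in L^2(\RR)\}
\]
that vanish for $t\le-\kappa$. We write
\[
N(u)^2=\|u\|^2+\|Vu\|^2,
\]
both on the half plane and in a single fibre, where $V=t$.

From now on we fix an integer $n\ge0$ and $\lambda,\lambda'>0$ with
$\lambda+\lambda'<1$, and we set
\[
K=[\,n+\tfrac12+\lambda,\ n+\tfrac32-\lambda'\,].
\]
Let $\mathcal E$ be the set of all normalized eigenfunctions of the operators
$h(\kappa)$, $\kappa\in\RR$, whose eigenvalue lies in $K$, and let
\begin{equation}
\nu_K=\inf_{\varphi\in\mathcal E}\langle\varphi,t\varphi\rangle .
\end{equation}
The next lemma is proved in Section \ref{proof}.

\begin{lem}\label{compact}
\begin{itemize}
\item[(i)] Every $\varphi\in\mathcal E$ satisfies
$\langle\varphi,t\varphi\rangle>0$.
\item[(ii)] Let $\kappa_j\in\RR$ and $E_j\in K$, and let $u_j\in D(h(\kappa_j))$
be unit vectors such that
\[
\|(h(\kappa_j)-E_j)u_j\|/N(u_j)\to0 .
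\]
Then $N(u_j)$ is bounded, and there is a $\varphi\in\mathcal E$ such that
$\langle u_j,tu_j\rangle\to\langle\varphi,t\varphi\rangle$ along a subsequence.
\end{itemize}
\end{lem}

The band functions, that is, the eigenvalues
$\alpha_0(\kappa)<\alpha_1(\kappa)<\cdots$ of $h(\kappa)$, are needed only to
compare $\nu_K$ with the constant used in \cite{dbp}, which is
\[
\nu(n,\lambda)=\inf\{\,|\alpha_m'(\kappa)|\ |\ m\le n,\
n+\tfrac12+\lambda<\alpha_m(\kappa)\le n+\tfrac32\,\}.
\]
Being simple, these eigenvalues are analytic in $\kappa$, and the
Feynman--Hellmann formula \cite[Chapter VII]{k2}, applied in the variable $x$,
reads $\alpha_m'(\kappa)=-\langle\varphi,t\varphi\rangle$ for the corresponding
normalized eigenfunction. By the min-max principle
$\alpha_m(\kappa)\ge m+\frac12$, so $\alpha_m(\kappa)\in K$ forces $m\le n$.
Together with Lemma \ref{compact}(i), this gives
\begin{equation}\label{compare}
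\nu(n,\lambda/2)\le\nu_K<\infty .
\end{equation}
The last inequality says that $\mathcal E$ is not empty. Indeed,
$\alpha_0(\kappa)\ge\kappa^2/2$ for $\kappa<0$, while
$\alpha_0(\kappa)\to\frac12$ as $\kappa\to+\infty$ because every element of
$C_0^\infty(\RR)$ is eventually a trial function. So $\alpha_0$ takes all values
in $K$.

\begin{pro}\label{vel}
We have $\nu_K>0$. For each $c\in(0,\nu_K)$ there is an $\eta\in(0,1]$ such that,
for all $E\in K$ and all $u\in D(H_0)$,
\begin{equation}\label{key}
\langle u,Vu\rangle\ \ge\ c\|u\|^2+\eta N(u)^2-\eta^{-1}\|(H_0-E)u\|^2 .
\end{equation}
\end{pro}

\noindent{\bf Proof:} Part (ii) of the lemma, applied to a minimizing sequence in
$\mathcal E$, shows that the infimum $\nu_K$ is attained. It is therefore
positive by part (i).

Each term of (\ref{key}) is the integral over $\kappa$ of the corresponding term
for $h(\kappa)$. So it suffices to prove (\ref{key}) in the fibres, with $\eta$
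independent of $\kappa$ and $E$. Suppose that this fails for $\eta=1/j$, for
every $j\ge1$. Then there are $\kappa_j\in\RR$, $E_j\in K$ and unit vectors
$u_j\in D(h(\kappa_j))$ with
\begin{equation}\label{fail}
\langle u_j,tu_j\rangle+j\|(h(\kappa_j)-E_j)u_j\|^2<c+j^{-1}N(u_j)^2 .
\end{equation}
Both $1$ and $|\langle u_j,tu_j\rangle|$ are at most $N(u_j)^2$, so
\[
j\|(h(\kappa_j)-E_j)u_j\|^2\le(c+2)N(u_j)^2 .
\]
Thus part (ii) applies. Passing to the limit in (\ref{fail}) along the
subsequence, we get $\langle\varphi,t\varphi\rangle\le c<\nu_K$ for some
$\varphi\in\mathcal E$, a contradiction. \qed

\section{Switching on the impurity potential}

Let $W_B$ be real and bounded. The change of scale turns $H_B$ into $BH$, where
\[
H=H_0+W,\qquad W(x,y)=B^{-1}W_B(x/\sqrt B,y/\sqrt B).
\]
We have $D(H)=D(H_0)$. Since $W$ commutes with functions of $y$,
(\ref{leibniz}) also holds with $H$ in place of $H_0$, and $i[Y,H]=V$. We denote
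the spectral projections of $H$ by $P(\cdot)$.

\begin{thm}\label{main}
Let $0<c<\nu_K$. There is a $\delta>0$, depending only on $n$, $\lambda$,
$\lambda'$ and $c$, such that the following hold whenever
$\|W_B\|_\infty<\delta B$.
\begin{itemize}
\item[(i)] If $\alpha\in K$, $0<\epsilon<\delta$ and
$\Delta=(\alpha-\epsilon,\alpha+\epsilon)$, then
\[
P(\Delta)\,i[Y,H]\,P(\Delta)\ge c\,P(\Delta).
\]
\item[(ii)]
$\sigma_{\rm sing}(H)\cap(n+\frac12+\lambda,\ n+\frac32-\lambda')=\emptyset$.
\end{itemize}
\end{thm}

By (\ref{compare}), the choice $c=\frac12\nu_K\ge\frac12\nu(n,\lambda/2)$ gives
Theorem 3.1 of \cite{dbp}, constant included. In the original units the statement
is as follows.

\begin{cor}
If $\|W_B\|_\infty<\delta B$, then $H_B$ has no singular spectrum in
$(B(n+\frac12+\lambda),B(n+\frac32-\lambda'))$. For $\Delta$ as above, every
normalized state in the spectral subspace of $H_B$ for $B\Delta$ has mean
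velocity at least $c\sqrt B$ in the direction of decreasing $y$.
\end{cor}

\noindent{\bf Proof of Theorem \ref{main}:} Take $\eta$ from Proposition
\ref{vel} and put $\delta=\eta/6$. By assumption $\|W\|_\infty<\delta$.

(i) If $\psi=P(\Delta)\psi$, then
\[
\|(H_0-\alpha)\psi\|\le\|(H-\alpha)\psi\|+\|W\psi\|
\le2\delta\|\psi\|\le\eta N(\psi).
\]
So (\ref{key}) gives $\langle\psi,V\psi\rangle\ge c\|\psi\|^2$.

(ii) Let $I=[E-s,E+s]\subset K$, and let $\psi=P(I)\psi$ be a unit vector, so
that $\|(H-E)\psi\|\le s\le1$. Put
\[
T=\tanh(\delta y),\qquad w=1/\cosh(\delta y),\qquad u=w\psi .
\]
Both $T\psi$ and $u$ belong to $D(H_0)$. We bound $\langle u,Vu\rangle$ from
above and from below.

Since $T'=\delta w^2$, formula (\ref{leibniz}) gives
\[
i[T,H]\psi=\delta(w^2V\psi+iww'\psi)=\delta\,wVu .
\]
Therefore
\begin{equation}\label{upper}
\delta\langle u,Vu\rangle=\langle\psi,i[T,H-E]\psi\rangle
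\le2\|T\psi\|\,\|(H-E)\psi\|\le2s .
\end{equation}

Next apply (\ref{leibniz}) to the product $\psi=\cosh(\delta y)\,u$ and multiply
by $w$. The result is
\[
(H_0-E)u=w(H-E)\psi-Wu-i\delta\,TVu+\half\delta^2u .
\]
Hence $\|(H_0-E)u\|\le s+3\delta N(u)=s+\frac12\eta N(u)$, and so
\[
\|(H_0-E)u\|^2\le2s^2+\eta^2N(u)^2 .
\]
Now (\ref{key}) yields
\begin{equation}\label{lower}
\langle u,Vu\rangle\ge c\|u\|^2-2s^2/\eta .
\end{equation}

Comparing (\ref{upper}) with (\ref{lower}), we find $c\|w\psi\|^2\le14s/\eta$. In
other words, for every closed interval $I\subset K$ of length $|I|$,
\[
\|P(I)w\|^2=\|wP(I)\|^2\le\frac{7}{c\eta}\,|I| .
\]
On $K$, the spectral measure of any vector $w\phi$ is thus bounded by a multiple
of Lebesgue measure. So $P(S)w=0$ for every Borel set $S\subset K$ of measure
zero. Since $w>0$, the range of $w$ is dense, and $P(S)=0$. \qed

\section{Proof of Lemma \ref{compact}}\label{proof}

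(i) Let $h(\kappa)\varphi=E\varphi$. Then $\varphi''=(t^2-2E)\varphi$, so
$\varphi$ is smooth on $[-\kappa,\infty)$ and the function
\[
F=\half|\varphi'|^2+(E-\half t^2)|\varphi|^2
\]
satisfies $F'=-t|\varphi|^2$ there. Because $\varphi\in\Sigma$, both $F$ and $F'$
are integrable, so $F$ tends to zero at infinity. Integrating and using
$\varphi(-\kappa)=0$, we get
\begin{equation}\label{boundary}
\langle\varphi,t\varphi\rangle=F(-\kappa)=\half|\varphi'(-\kappa)|^2 .
\end{equation}
This is not zero, since otherwise $\varphi$ would have vanishing Cauchy data at
$-\kappa$.

(ii) Put $r_j=(h(\kappa_j)-E_j)u_j$. We have
\[
\|u_j'\|^2+N(u_j)^2=1+2\langle u_j,h(\kappa_j)u_j\rangle\le1+2E_j+2\|r_j\| .
\]
As $\|r_j\|=o(N(u_j))$, it follows that $N(u_j)$ and $\|u_j'\|$ are bounded and
that $r_j\to0$. The embedding of $\Sigma$ in $L^2(\RR)$ is compact, by Rellich's
theorem and the bound $\int_{|t|>R}|u|^2\le R^{-2}\|tu\|^2$. After passing to a
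subsequence we may therefore assume that
\[
u_j\to\varphi\in\Sigma\ \hbox{ in } L^2(\RR),\qquad E_j\to E\in K,\qquad
\kappa_j\to\kappa\in[-\infty,+\infty].
\]
Then $\|\varphi\|=1$, and
\[
|\langle u_j,tu_j\rangle-\langle\varphi,t\varphi\rangle|
\le\|u_j-\varphi\|\,(\|tu_j\|+\|t\varphi\|)\to0 .
\]

It remains to see that $\varphi\in\mathcal E$. Clearly $\varphi$ vanishes for
$t<-\kappa$, which rules out $\kappa=-\infty$. A test function
$\chi\in C_0^\infty(-\kappa,\infty)$ is supported in $(-\kappa_j,\infty)$ for
large $j$, so
\[
\langle-\half\chi''+(\half t^2-E)\chi,\varphi\rangle
=\lim_{j\to\infty}\langle\chi,r_j\rangle=0 .
\]
Thus $-\frac12\varphi''+\frac12t^2\varphi=E\varphi$ on $(-\kappa,\infty)$. If
$\kappa=+\infty$, then $E$ is an eigenvalue of the oscillator on the whole line.
This is impossible, since $K$ contains none of the numbers
$\frac12,\frac32,\dots$ Hence $\kappa$ is finite. The function $\varphi$ lies in
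the form domain of $h(\kappa)$ and solves the eigenvalue equation, so it belongs
to $\mathcal E$. \qed

\end{document}
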